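\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\F{{\mathbb F}}\def\PP{{\mathbb P}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Ori}{Or}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Skein congruences for real curves and characteristic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real plane curves of a given odd degree and a given genus
which match a generic real collection of points and contact elements satisfy a
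system of congruences, provided that the number of nodes is odd: their Kauffman
brackets on the blown-up real plane sum to zero modulo $2$, and so do the
classes of their complex orientations. For rational curves we remove the
condition on the number of nodes, assuming that the real constraints have total
multiplicity at least three. The constraints need not be close to a tropical
limit. In the appendix we complete the list of degrees and genera for which the
bracket congruence holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Welschinger \cite{We} found a signed count of real rational curves which does
not depend on the position of the point constraints. In positive genus the same
count is not invariant in the plane \cite{IKS}, and invariants are available in
special settings, such as those of \cite{Sh,IS}. Much more is known near the
tropical limit, where the refined invariants of \cite{BG,GS} interpolate between
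complex and real counts. Shustin and Sinichkin \cite{SS1} related refined
invariants to characteristic numbers, that is, to the numbers of complex curves
matching points and contact elements. In \cite{SS2} they studied the real side
of this relation. They showed that in positive genus the signed count is not
invariant once pairs of conjugate points are allowed off the toric boundary,
even under strong genericity assumptions.

We ask what can be said about the real solutions of these problems for
constraints in an \emph{arbitrary} generic position. The main question of this
kind is whether a real solution always exists (see, for instance, \cite{Ga}).
We do not answer it: our results are congruences, and they give no lower bound.
They do restrict the topology of the real solutions for every generic position
of the constraints, and they apply in every genus.

Let $\Sigma$ be the real projective plane blown up at the real point
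constraints. The real part of a solution $C$ lifts to a collection of loops on
$\Sigma$. Resolving its crossings in all possible ways, we get a linear
combination $\br C$ of embedded curves with coefficients in $\F_2$. We denote by
$d$ the degree of the counted curves and by $\delta$ the number of their nodes.
The results are as follows.
\begin{itemize}
\item For rational curves of odd degree, $\sum_C\br C=0$ as soon as at least
three of the fixed points are real (Theorem \ref{t0} in Section \ref{s0}). In
particular, each integral homology class of $\Sigma$, taken up to sign, is
realized by an even number of real solutions. So is each dihedral order of any
four of the real points (Corollary \ref{cor} in Section \ref{sc}).
\item In any genus, $\sum_C\br C=0$ if $d$ and $\delta$ are odd. Moreover, the
number of dividing solutions with any given class of complex orientations is
then even. For even $d$ and odd $\delta$, both sums are expressed through
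reducible curves (Theorem \ref{tg} in Section \ref{sg}).
\item The congruences in odd degree extend to the constraints of \cite{SS1},
with any number of real or imaginary contact elements (Theorem \ref{tc} in
Section \ref{sc}).
\item The identity $\sum_C\br C=0$ holds for all generic totally real point
configurations exactly in the following cases: $d$ and $\delta$ are odd; or
$\delta$ is odd and $\delta<d-1$; or the genus is zero and $d\ge3$ is odd
(Proposition \ref{pa} in Appendix \ref{sa}).
\end{itemize}

Several ingredients come from earlier work. The state sum is Kauffman's
\cite{Ka}; its version on surfaces and its relation to $SL_2$-traces are treated
in \cite{Pr,Bu}. Complex orientations are due to Rokhlin \cite{Ro}, and
Mikhalkin \cite{Mi} used them to refine real counts. The jumps that we compute
are reductions modulo $2$ of operations of the type of the Goldman bracket
\cite{Go} and the Turaev cobracket \cite{Tu}. That such operations govern
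degenerations of bordered holomorphic curves is a known principle \cite{CL}, and
counts with values in skein modules were developed in dimension three by Ekholm
and Shende \cite{ES}. The walls in genus zero are those of \cite{We}. We add two
observations: for our weights all jumps at a given wall are equal, and an
invariant count is annihilated by the braid monodromy.

In Section \ref{sp} we introduce the weights and describe one-dimensional
sections of Severi varieties. Sections \ref{s0} and \ref{sg} deal with point
constraints, and Section \ref{sc} with contact constraints and numerical
consequences.

\section{Preliminaries}\label{sp}

In this section we state the enumerative problem, define the weights of real
curves, and list the degenerations that occur in the proofs.

\subsection{Notations}
{\bf(1)} Plane curves of degree $d$ form a projective space of dimension
$d(d+3)/2$. Put $p=(d-1)(d-2)/2$. For $0\le g\le p$, let $V_g$ be the closure of
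the set of irreducible nodal curves of geometric genus $g$, and put
$$\delta=p-g,\qquad n=3d-1+g=\dim V_g .$$
We use the classical fact that any family of irreducible plane curves of degree
$d$ and genus $g$ has dimension at most $3d-1+g$. The normalization of a reduced
curve $C$ is denoted by $\widehat C$.

\smallskip
{\bf(2)} A \emph{constraint} $\bw$ consists of $n_1$ points, of multiplicity
one, and $n_2$ contact elements (points with a tangent direction), of
multiplicity two, where $n_1+2n_2=n$. It is \emph{real} if it is invariant under
complex conjugation. It is \emph{generic} if it belongs to a dense Zariski open
set, which we allow ourselves to shrink finitely many times.

For generic $\bw$, consider the irreducible nodal curves of degree $d$ and genus
$g$ that pass through the points of $\bw$ and are smooth, with the prescribed
tangent, at its contact elements. Their number is the characteristic number of
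\cite{SS1}. For real $\bw$, we denote by $\cR_g(\bw)$ the set of real curves
among them.

\smallskip
{\bf(3)} Let $w_1,\dots,w_r$ be the real ones among the $n_1$ points of $\bw$.
We denote by $\Sigma=\Sigma(\bw)\to\R P^2$ the blow-up at these points, and by
$E_1,\dots,E_r$ the exceptional curves as well as their real parts. A real node
is a \emph{crossing} if its branches are real, and is \emph{solitary} otherwise.

\subsection{The bracket of a multiloop}
A \emph{multiloop} on a closed surface $\Sigma$ is a continuous map to $\Sigma$
from a closed one-dimensional manifold, unoriented and possibly empty. Let
$\Sk(\Sigma)$ be the $\F_2$-vector space whose basis is the set of isotopy
classes of closed one-dimensional submanifolds of $\Sigma$ with no component
bounding a disk. The empty submanifold is included.

\begin{definition}
Let $\gamma$ be a generically immersed multiloop with $m$ double points. Its
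\emph{bracket} $\br\gamma\in\Sk(\Sigma)$ is the sum of its $2^m$ resolutions,
where a resolution with a component bounding a disk counts as zero.
\end{definition}

\begin{lemma}\label{lsk}
The bracket depends only on the homotopy class, and thus is defined for all
multiloops. Furthermore:
\begin{enumerate}
\item $\br\gamma=0$ if $\gamma$ has a contractible component;
\item if $\gamma(u)=\gamma(v)$ with $u\ne v$, and $\gamma',\gamma''$ are
obtained by cutting $\gamma$ at $u,v$ and reconnecting the four ends in the two
other ways, then $\br\gamma=\br{\gamma'}+\br{\gamma''}$;
\item any homotopy invariant function of multiloops with values in an
$\F_2$-vector space that satisfies {\rm(1)} and {\rm(2)} is a linear function of
the bracket.
\end{enumerate}
\end{lemma}

\begin{proof}
A generic homotopy consists of isotopies and of the three plane Reidemeister
moves. One resolution of a kink removes the kink, and the other one creates a
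small circle. Among the four resolutions of a bigon, one removes the bigon, two
are isotopic to each other and cancel, and one contains a small circle. For the
third move, resolve one vertex of the triangle. For one resolution the pictures
before and after the move are isotopic, and for the other one they differ by two
bigon moves. This proves the invariance.

In (1), we shrink the contractible component to a small embedded circle disjoint
from the other components. In (2), we deform $\gamma$, keeping
$\gamma(u)=\gamma(v)$, into a generic immersion, and apply the definition.
Statement (3) follows by resolving all double points.
\end{proof}

\begin{example}\label{ex}
Lemma \ref{lsk}(3) applies to the following functions.

(a) For a continuous map $\pi:\Sigma\to\Sigma'$, take
$\gamma\mapsto\br{\pi\circ\gamma}$.

(b) Let $A$ be a commutative $\F_2$-algebra and $\rho:\pi_1(\Sigma)\to SL_2(A)$
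a homomorphism. Take $\gamma\mapsto\prod_i\tr\rho(\gamma_i)$, the product over
the components of $\gamma$. Here (1) holds since $\tr1=0$, and (2) is the
identity $\tr P\tr Q=\tr PQ+\tr PQ^{-1}$.

(c) Let $\Sigma=\Sigma(\bw)$. Collapsing the complement of M\"obius
neighborhoods of the $E_k$, we map $\Sigma$ to a wedge of $r$ projective planes.
Hence any $P_1,\dots,P_r\in SL_2(\F_2)\simeq S_3$ with $P_k^2=1$ define a
homomorphism $\rho$. It sends a loop to the product of the $P_k$, taken in the
order in which the loop crosses the $E_k$. The trace of an element of
$SL_2(\F_2)$ is $1$ if it has order three, and is $0$ otherwise.
\end{example}

\subsection{Weights of real curves}
Let $X$ be the plane blown up at a real configuration of distinct points,
$\Sigma=\R X$, and let $C\subset X$ be a real reduced curve. Define $\br C$ to
be the bracket of the multiloop $\R\widehat C\to\Sigma$.

A \emph{half} of $C$ is a union $H$ of components of
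$\widehat C\setminus\R\widehat C$ such that $\widehat C\setminus\R\widehat C$ is
the disjoint union of $H$ and its conjugate. The oriented boundary of $H$ gives
a class $[\partial H]\in H_1(\Sigma;\Z)$, and conjugate halves give opposite
classes. Let $\Ori(\Sigma)$ be the $\F_2$-vector space with basis
$H_1(\Sigma;\Z)/\pm$, and let $o(C)\in\Ori(\Sigma)$ be the sum of the basis
vectors $\pm[\partial H]$ over all pairs of conjugate halves. For irreducible
$C$, this is the class of the complex orientations if $\widehat C$ is dividing,
and zero otherwise. The \emph{weight} of $C$ is
$$W(C)=\big(\br C,\,o(C)\big)\in\Sk(\Sigma)\oplus\Ori(\Sigma).$$

\begin{lemma}\label{lw}
{\rm(1)} In a real family of irreducible reduced curves of constant geometric
genus over a smooth curve, $W$ is locally constant on the real part of the base.

{\rm(2)} Let $Y\subset X$ be a real nodal curve and $x$ a real node of $Y$. Let
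$Y^+$ and $Y^-$ be small real deformations of $Y$ which preserve the other nodes
and smooth $x$ in the two opposite ways. Then $W(Y^+)+W(Y^-)=W(Y)$.
\end{lemma}

\begin{proof}
(1) By the theorem on simultaneous normalization \cite{Te,ChL}, the
normalization of the total space is smooth over the base, and its fibers are the
normalizations of the members. It is therefore locally trivial as a smooth
family of surfaces with involution.

(2) The surfaces $\widehat Y^\pm$ are obtained from $\widehat Y$ by replacing
two small disks, centered over $x$, with an annulus.

Let $x$ be a crossing. The claim for the bracket is Lemma \ref{lsk}(2). The real
part cuts each disk into two half-disks, and the annulus into two strips. The
two smoothings correspond to the two ways of joining the half-disks by strips.
Thus each half of $Y$ extends to a half of exactly one of $Y^\pm$, with the same
boundary class, and all halves of $Y^\pm$ arise in this way.

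Let $x$ be solitary. One smoothing, say $Y^+$, adds a contractible oval, so that
$\br{Y^+}=0$ and $\br{Y^-}=\br Y$. A half of $Y$ contains exactly one of the two
disks. Hence the halves of $Y$ and of $Y^+$ correspond bijectively, with the
same boundary classes. The annulus of $Y^-$ is connected, is invariant under
conjugation, and has no real points. Hence $Y^-$ has no halves.
\end{proof}

The important feature of statement (2) is that its right-hand side does not
depend on $x$.

\subsection{Severi varieties in codimension zero and one}
We use the following consequence of \cite[Theorem 1.4]{DH}.

\smallskip\noindent
{\bf(DH)} \emph{Outside a subset of codimension at least two, $V_h$ consists of
reduced irreducible curves of geometric genus $h$, and of nodal curves with
$p-h+1$ nodes and at most two irreducible components.}
\smallskip

In the next lemma we allow $g=-1$, keeping the formulas for $n$ and $\delta$.
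Let $-1\le g<p$, and let $\bw$ be a generic configuration of $n$ points. Let
$\pi:X\to\PP^2$ be the blow-up at $\bw$, with exceptional curves
$E_1,\dots,E_n$, and let $L\simeq\PP^\delta$ be the system of curves of degree
$d$ through $\bw$. We view $C\in L$ as the curve $\pi^*C-\sum_kE_k$ on $X$. Put
$B(\bw)=L\cap V_{g+1}$, with the reduced structure.

\begin{lemma}\label{lB}
The set $B(\bw)$ has pure dimension one. Its members are irreducible curves of
genus $g+1$ on $X$, except for finitely many, which we call \emph{special}. A
special curve $Y$ is nodal with $\delta$ nodes, and
\begin{enumerate}
\item[(i)] either $Y$ is irreducible of genus $g$;
\item[(ii)] or $Y$ consists of the strict transforms of two irreducible plane
curves of degrees $d_1,d_2$, meeting at $d_1d_2$ points;
\item[(iii)] or $Y$ consists of some $E_k$ and of an irreducible curve meeting
it at two points.
\end{enumerate}
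Call \emph{admissible} all nodes of $Y$ in case {\rm(i)}, and the common points
of the two components in the other cases. Near $Y$, the smoothing parameters
$t_x$ of the nodes $x$ are local coordinates on $L$, and $B(\bw)$ is the union
of the $t_x$-axes over the admissible $x$. Every irreducible nodal curve of
genus $g$ through $\bw$ is special.
\end{lemma}

\begin{proof}
For generic $\bw$, a given $m$-dimensional family of plane curves meets $L$ in
dimension at most $m-n$. Since $\dim V_{g+1}=n+1$, this gives the first claim,
and shows that $L$ misses the subset excluded in (DH). It also shows that only
finitely many $\delta$-nodal plane curves pass through $\bw$. For each of them,
the points of $\bw$ are general smooth points of the curve: any further
condition defines a family of pairs $(C,\bw)$ of dimension less than $2n$. Those
with at most two components give (i) and (ii). In case (ii), the genera satisfy
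$g_1+g_2=g+1$. The $i$-th component contains at most $3d_i-1+g_i$ points of
$\bw$, and hence exactly that many.

There remain the irreducible plane curves $C$ of genus $g+1$ singular at some
$w_k$. Such pairs $(C,\bw)$ form a family of dimension at most
$(n+1)+(n-1)=2n$. So there are finitely many for generic $\bw$, the curve $C$ is
nodal, and the other points of $\bw$ are general on $C$. This gives (iii).

The kernel of the differential of $(t_x)_x$ at $Y$ consists of the sections of
${\mathcal O}_Y(Y)$ vanishing at the nodes. By adjunction it equals
$H^0(\widehat Y,K_{\widehat Y}-K_X)$. On $E_k$ this line bundle has degree $-1$.
On a component of degree $d_i$ and genus $g_i$, it is the bundle
$K\otimes{\mathcal O}(3)$, which has $3d_i-1+g_i$ independent sections, twisted
down by the points lying over $\bw$. In cases (i) and (ii), these are
$3d_i-1+g_i$ general points, and no section remains. In case (iii), the twist by
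the two preimages of the node is non-special, since $3d>2$. It has $n-1$
independent sections, and none of them survives the $n-1$ remaining general
points. So the $t_x$ are local coordinates.

The nearby curves with $\delta-1$ nodes fill the punctured coordinate axes.
Those on the $t_x$-axis are irreducible if and only if $x$ is admissible. The
last two claims follow.
\end{proof}

We write $a(Y)$ for the number of admissible nodes. It equals $\delta$, $d_1d_2$
and $2$ in cases (i), (ii) and (iii), respectively. If $\bw$ and $Y$ are real,
then conjugation permutes the axes as it permutes the nodes. Therefore
\begin{equation}\label{ereal}
\#\{\text{real branches of $B(\bw)$ at $Y$}\}\equiv a(Y)\pmod 2 ,
\end{equation}
and the two sides of $Y$ on a real branch give the two smoothings $Y^\pm$ of
Lemma \ref{lw}(2).

\section{Congruences for real curves: genus zero}\label{s0}

In this section the constraint consists of points only. We set
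$$T_g(\bw)=\sum_{C\in\cR_g(\bw)}\br C\ \in\ \Sk(\Sigma(\bw)).$$

\begin{theorem}\label{t0}
Let $d$ be odd, and let $\bw$ be a generic real configuration of $3d-1$ points,
at least three of which are real. Then $T_0(\bw)=0$.
\end{theorem}

The proof has two steps. First we compute how $T_g$ changes when one real point
moves (Lemma \ref{lwall}); we do it for any genus, for use in the appendix. Then
we show that these motions cannot preserve a nonzero value of $T_0$
(Lemma \ref{lmon}).

Fix a generic real configuration $\bw'$ of $n-1$ points. The surfaces
$\Sigma_q=\Sigma(\bw'\cup\{q\})$ form a locally trivial bundle over
$\R P^2\setminus\bw'$. Thus a path identifies the spaces $\Sk(\Sigma_q)$ along
it. We apply Lemma \ref{lB} to $\bw'$, with $g-1$ in place of $g$. A general
member of $B(\bw')$ then has genus $g$, and a special one has $\delta+1$ nodes.

\begin{lemma}\label{lwall}
Let $I=[q_0,q_1]$ be a segment of a generic real line $\Lambda$, with generic
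endpoints. Then
$$T_g(\bw'\cup\{q_0\})+T_g(\bw'\cup\{q_1\})=\sum_{(Y,q)}a(Y)\,\br Y_q .$$
Here $Y$ ranges over the real special curves of $B(\bw')$, the point $q$ ranges
over $I\cap Y$, and $\br Y_q$ is the bracket of the strict transform of $Y$ on
$\Sigma_q$.
\end{lemma}

\begin{proof}
Let $\widetilde B$ be the normalization of $B(\bw')$. Let ${\mathcal C}$ be the
normalization of the universal curve over $\widetilde B$, and let
$D\subset{\mathcal C}$ be the preimage of $\Lambda$. By Bertini's theorem, $D$
is a smooth real projective curve. The map $\varphi:D\to\Lambda$ is finite,
because $\Lambda$ avoids the images of the contracted curves. A point $z\in D$
determines a curve $C_z\in B(\bw')$ passing through $\varphi(z)$. The real
points of $\varphi^{-1}(q_i)$ correspond to the curves of
$\cR_g(\bw'\cup\{q_i\})$.

The set $M=\R D\cap\varphi^{-1}(I)$ is a compact one-dimensional manifold, whose
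boundary lies over $q_0$ and $q_1$. Suppose that $C_z$ is not special and is
smooth at $\varphi(z)$. Then the function $z\mapsto\br{C_z}_{\varphi(z)}$ is
locally constant near $z$, by simultaneous normalization. This excludes finitely
many points of $M$. So the left-hand side of the formula is the sum of the jumps
of this function at the excluded points. They are of two kinds.

(a) Let $C_z=Y$ be special. Since $\Lambda$ is generic, it meets $Y$
transversally at the smooth point $q=\varphi(z)$. The points of $M$ over the
pair $(Y,q)$ correspond to the real branches of $B(\bw')$ at $Y$, and
$D\to\widetilde B$ is a local isomorphism at each of them. Each gives the jump
$\br Y_q$ by Lemma \ref{lw}(2). By \eqref{ereal}, the total is $a(Y)\br Y_q$.

(b) Let $C_z$ be non-special and singular at $q=\varphi(z)$. Since $\Lambda$ is
generic, $q$ is a node whose branches are transversal to $\Lambda$, and this
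node crosses $\Lambda$ transversally as $C_z$ moves in $\widetilde B$. Since $z$
is real, the node is a crossing. Its two branches give two points $z,z'\in M$.

Let $\tau$ be a real local coordinate on $\widetilde B$, and let $u(\tau)$ and
$u'(\tau)$ be the points where the two branches meet $\Lambda$. By
transversality, $u-u'$ has a simple zero at $\tau=0$. Near $z$ we blow up the
point $u(\tau)$. In suitable coordinates centered at this point, the other
branch is $y=\varepsilon(\tau)$, where $\varepsilon$ has a simple zero. In the
chart $y=xv$ of the blow-up it becomes $xv=\varepsilon(\tau)$. Thus, on the two
sides of $z$, we get the two smoothings of a node of the curve $C'\cup E$, where
$C'$ is the strict transform of $C_z$ and $E$ is the exceptional curve over $q$.
The jump at $z$ is $\br{C'\cup E}$. The jump at $z'$ is the same, and the two
cancel.
\end{proof}

\begin{lemma}\label{lmon}
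Let $r\ge3$, and let $\gamma\subset\Sigma$ be a simple closed curve whose image
in $\R P^2$ is not contractible. There is a loop of the point $w_1$ in
$\R P^2\setminus\{w_2,\dots,w_r\}$ under whose monodromy the isotopy class of
$\gamma$ has an infinite orbit.
\end{lemma}

\begin{proof}
The points $w_1,w_2$ cut the real line $\ell$ through them into two segments
$\sigma_1,\sigma_2$, which contain no other $w_k$. Let $N_j\subset\Sigma$ be the
preimage of a thin disk around $\sigma_j$, and put $c_j=\partial N_j$. Move
$w_1$ along $\sigma_j$, once around $w_2$, and back. The monodromy of this loop
is a Dehn twist along $c_j$. The two sides of $c_j$ have Euler characteristics
$-1$ and $2-r$, so neither is a disk or a M\"obius band.

Choose a hyperbolic metric on $\Sigma$ for which $E_1$ and $E_2$ are geodesics.
An isotopy fixed on $E_1\cup E_2$ takes $c_j$ to a simple closed geodesic
$c_j^*$. It takes $N_j$ to a subsurface $N_j^*$, and the strict transform of
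$\sigma_j$ to an arc $\sigma_j^*\subset N_j^*$ with the same endpoints. The
curve $\gamma$ is nonzero in homology modulo $2$, so we may assume that it is a
geodesic too.

Suppose that $\gamma$ crosses neither $c_1^*$ nor $c_2^*$. All loops in $N_j^*$
become contractible in $\R P^2$, and hence $\gamma$ is disjoint from
$N_1^*\cup N_2^*$. In particular, it is disjoint from the cycle
$\sigma_1^*+\sigma_2^*+E_1+E_2$. Modulo $2$, this cycle is homologous to the
preimage of a general line, whose intersection number with $\gamma$ is odd. This
is a contradiction. So $\gamma$ crosses $c=c_j^*$ for some $j$.

In the orientation covering of $\Sigma$, the curve $c$ lifts to two disjoint
simple closed geodesics $c',c''$. The twist along $c$ lifts to
$f=t_{c'}t_{c''}^{-1}$. Let $\widetilde\gamma$ be a component of the preimage of
$\gamma$, and let $i$ denote the geometric intersection number. Ivanov's
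inequality for products of twists along disjoint non-isotopic curves
\cite[Lemma 4.2]{Iv} gives
$$i(f^k\widetilde\gamma,\widetilde\gamma)\ \ge\
(|k|-2)\big(i(\widetilde\gamma,c')^2+i(\widetilde\gamma,c'')^2\big).$$
The right-hand side tends to infinity with $k$. Hence the orbit of $\gamma$ is
infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0}]
Put $\bw'=\bw\setminus\{w_1\}$. For $g=0$, there are no special curves of type
(i) in $B(\bw')$. For the other types $a(Y)$ is even, since $d_1+d_2=d$ is odd.
The sum $T_0$ is locally constant near the generic configuration $\bw$. So we
may perturb any loop of $w_1$ into a polygon whose sides satisfy the assumptions
of Lemma \ref{lwall}. It follows that $T_0(\bw)$ is fixed by the monodromy of
every such loop. These monodromies then permute the finite set of basis vectors
that occur in $T_0(\bw)$.

Resolving crossings does not change the homology class modulo $2$. As $d$ is
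odd, each of these basis vectors has a component which is not contractible in
$\R P^2$. This component has a finite orbit, contrary to Lemma \ref{lmon}. So no
basis vector occurs.
\end{proof}

\section{Congruences for real curves: arbitrary genus}\label{sg}

In positive genus, the walls of type (i) obstruct the preceding argument when
$\delta$ is even. When $\delta$ is odd, there is a direct proof. It does not
move the points, and it applies to complex orientations as well.

\begin{theorem}\label{tg}
Let $\delta$ be odd, and let $\bw$ be a generic real configuration of $3d-1+g$
points. Then
\begin{equation}\label{emain}
\sum_{C\in\cR_g(\bw)}W(C)=\sum_YW(Y),
\end{equation}
where $Y$ ranges over the real $\delta$-nodal plane curves of degree $d$ through
$\bw$ that consist of two irreducible components of odd degrees. In particular,
the left-hand side vanishes if $d$ is odd or if $\delta<d-1$.
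\end{theorem}

\begin{proof}
Let $\widetilde B$ be the normalization of $B(\bw)$. Its real part is a finite
union of circles. By Lemma \ref{lw}(1), the weight $W$ is locally constant on
$\R\widetilde B$ outside the points lying over special curves. The sum of its
jumps along each circle is zero. By Lemma \ref{lw}(2), the jump at a point over
$Y$ equals $W(Y)$. So \eqref{ereal} yields
$$\sum_Ya(Y)W(Y)=0,$$
the sum being taken over the real special curves. Type (i) contributes the
left-hand side of \eqref{emain}, since $a(Y)=\delta$ is odd. Type (ii)
contributes the right-hand side, and type (iii) contributes zero.

Finally, two odd degrees have an even sum, and a reducible nodal curve of degree
$d$ has at least $d-1$ nodes.
\end{proof}

\section{Contact constraints}\label{sc}

In this section we pass to the curves counted by the characteristic numbers, and
then state some consequences which do not mention brackets.

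\begin{theorem}\label{tc}
Let $d$ be odd, and let $\bw$ be a generic real constraint consisting of points
and contact elements.
\begin{enumerate}
\item If $\delta$ is odd, then $\sum_{C\in\cR_g(\bw)}W(C)=0$.
\item If $g=0$, and the real points and real contact elements of $\bw$ have
total multiplicity at least three, then $\sum_{C\in\cR_0(\bw)}\br C=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be the subscheme of length $n$ defined by $\bw$, and let $L$ be the
system of curves of degree $d$ containing $Z$.

\smallskip{\it Step 1.} We describe $L\cap V_g$. A reduced curve contains only a
one-dimensional family of length two subschemes supported at a point, whereas
all such subschemes of the plane form a three-dimensional family. So a general
contact element imposes two conditions on any family of reduced curves.

Let $C=\sum k_iC_i\in L\cap V_g$, where $C_i$ is irreducible of degree $d_i$ and
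genus $g_i$, and put $m_i=3d_i-1+g_i$. The cycle $C$ is the image of a stable
map of arithmetic genus $g$. Let this map have $c$ non-contracted components. By
the Riemann--Hurwitz formula, $\sum k_i(g_i-1)\le g-c$.

A multiple component $C_i$ contains at most $m_i$ points of the support of $Z$.
These account for length at most $2m_i$. The rest of $Z$ lies on the union of
the simple components, and so has length at most $\sum_{k_i=1}m_i$. Therefore
$$n\ \le\ \sum_i\min(k_i,2)\,m_i\ \le\ \sum_ik_im_i\ \le\ n+1-c .$$
It follows that $c=1$ and $C=k_1C_1$ with $k_1\le2$. Since $d$ is odd, $C$ is
reduced.

Consequently, $L\cap V_g$ is finite, and so $L$ has codimension $n$. By the same
dimension count, the members of $L\cap V_g$ are irreducible nodal curves of
genus $g$, smooth at the $n_1$ points. At each contact element, such a curve
either is smooth and tangent to it, or has a node whose branches are not tangent
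to it.

\smallskip{\it Step 2.} We compute the parity of the intersection multiplicity
of $L$ and $V_g$ at $C$. Note that $V_g$ is smooth at $C$. If $C$ is smooth at
all contact elements, then the incidence scheme of pairs $(C,\bw)$ is smooth at
this pair. By generic smoothness, the multiplicity is one.

Suppose that $C$ has a node at a contact element $(w,v)$. Near $w$, the nearby
members of $V_g$ have equations $F=u_1u_2$. The element imposes the equations
$u_1(w)u_2(w)=0$ and $dF_w(v)=0$. By additivity in the first equation, the
multiplicity is a sum of two terms. Since $du_1(v)$ and $du_2(v)$ do not vanish,
each term is the multiplicity of the system in which these two equations are
replaced by $u_1(w)=u_2(w)=0$. So the multiplicity is even.

\smallskip{\it Step 3.} Replace each contact element by two points close to it,
obtaining a generic real configuration $\bw^\varepsilon$. We use real points for
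the real elements. The linear system of $\bw^\varepsilon$ is close to $L$. So
the curves of genus $g$ through $\bw^\varepsilon$ gather near the members of
$L\cap V_g$, in numbers equal to the multiplicities. By Step 2, the number of
real curves near $C$ is odd if $C\in\cR_g(\bw)$, and is even otherwise.

Each of these real curves has the same weight on $\Sigma(\bw)$ as $C$. It
remains to apply Theorems \ref{tg} and \ref{t0} to $\bw^\varepsilon$, and to
push the result forward by the blow-down
$\Sigma(\bw^\varepsilon)\to\Sigma(\bw)$, using Example \ref{ex}(a).
\end{proof}

\begin{corollary}\label{cor}
{\rm(1)} Under the assumptions of Theorem \ref{tc}(1), for each
$h\in H_1(\Sigma;\Z)$, the number of dividing curves in $\cR_g(\bw)$ whose
complex orientations have the classes $\pm h$ is even.

{\rm(2)} Under the assumptions of Theorem \ref{tc}(2), for each
$h\in H_1(\Sigma;\Z)$, the number of curves in $\cR_0(\bw)$ whose real circle
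has the class $\pm h$ is even. If $r\ge4$, then each of the three dihedral
orders of $w_1,\dots,w_4$ on the real circle occurs for an even number of
curves.
\end{corollary}

\begin{proof}
Statement (1) is the vanishing of $\sum o(C)$.

For (2), apply Example \ref{ex}(b) to the diagonal representation over the group
algebra of $H_1(\Sigma;\Z)$. We get $\sum_C(x^{h(C)}+x^{-h(C)})=0$, where $h(C)$
is the class of the real circle of $C$. This proves the first claim when
$2h\ne0$. Pushing forward to $\R P^2$, where each $\br C$ becomes the class of a
line, we see that $\#\cR_0(\bw)$ is even. The class $h=0$ does not occur, and
$H_1(\Sigma;\Z)$ has a unique element of order two. So the claim holds for this
element as well.

For the second claim, use Example \ref{ex}(c) with $P_1=P_3=P$ and $P_2=P_4=Q$,
where $P,Q$ are distinct transpositions, and with $P_k=1$ for $k>4$. The product
along the circle has order three if the dihedral order is $(1,2,3,4)$, and is
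trivial for the two other orders. So the order $(1,2,3,4)$ occurs an even number
of times. The other orders are treated by renumbering the points.
\end{proof}

\appendix

\section{Failure of the congruence in the remaining cases}\label{sa}

Here we show that Theorems \ref{t0} and \ref{tg} cover all degrees and genera in
which the bracket congruence holds.

\begin{proposition}\label{pa}
The equality $T_g(\bw)=0$ holds for all generic configurations $\bw$ of $3d-1+g$
real points if and only if one of the following holds:
\begin{enumerate}
\item $\delta$ is odd, and either $d$ is odd or $\delta<d-1$;
\item $g=0$ and $d\ge3$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency has been proved. For $d=1$, the sum is a single basis vector. If
$d\ge2$ and both conditions fail, then we are in one of two situations:
\begin{enumerate}
\item[(a)] $\delta$ is even and $g\ge1$;
\item[(b)] $d$ is even and $\delta\ge d-2$, that is, $g\le(d-2)(d-3)/2$.
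\end{enumerate}
In case (a), take a real irreducible nodal curve $Y$ of degree $d$ and genus
$g-1$. In case (b), take a real nodal curve $Y$ consisting of a line and of an
irreducible curve $Y'$ of degree $d-1$ and genus $g$.

We can arrange that the normalization of each component has exactly one real
circle. Indeed, start with $d$ generic real lines, whose nodes can be smoothed
independently by Brusotti's theorem \cite{Br}. Smoothing a crossing of two
different circles merges them. A self-crossing of a circle has a smoothing which
keeps the circle connected.

On each component, of degree $d_i$ and genus $g_i$, choose $3d_i-1+g_i\ge2$
general real points. This gives a configuration $\bw'$ of $n-1$ points. As in
the proof of Lemma \ref{lB}, they impose independent conditions on the
equisingular deformations of $Y$. So, after a small deformation of $Y$, we may
assume that $\bw'$ is generic. Then $Y$ is a real special curve of $B(\bw')$.
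The number $a(Y)$ equals $\delta+1$ in case (a) and $d-1$ in case (b), and so it
is odd.

Take a generic real point $q$ on $Y$ in case (a), and on $Y'$ in case (b). No
other special curve passes through $q$. In case (b) this uses the fact that $Y'$
determines the line through the two remaining points of $\bw'$. In Example
\ref{ex}(c), assign two distinct transpositions to two points of $\bw'$ on each
circle of $Y$, and the identity to all other points. The product of traces
equals $1$, so that $\br Y_q\ne0$. By Lemma \ref{lwall}, the sum $T_g$ changes
by $\br Y_q$ when the last point crosses $Y$ at $q$. Hence it is nonzero on at
least one side.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} F. Block, L. G\"ottsche, Refined curve counting with tropical
geometry, \emph{Compos. Math.} 152 (2016).

\bibitem{Br} L. Brusotti, Sulla ``piccola variazione'' di una curva piana
algebrica reale, \emph{Rend. Accad. Lincei} (5) 30 (1921).

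\bibitem{Bu} D. Bullock, Rings of $SL_2({\mathbb C})$-characters and the
Kauffman bracket skein module, \emph{Comment. Math. Helv.} 72 (1997).

\bibitem{ChL} H.-J. Chiang-Hsieh, J. Lipman, A numerical criterion for
simultaneous normalization, \emph{Duke Math. J.} 133 (2006).

\bibitem{CL} K. Cieliebak, J. Latschev, The role of string topology in
symplectic field theory, \emph{CRM Proc. Lecture Notes} 49 (2009).

\bibitem{DH} S. Diaz, J. Harris, Geometry of the Severi variety, \emph{Trans.
Amer. Math. Soc.} 309 (1988).

\bibitem{ES} T. Ekholm, V. Shende, Skeins on branes, arXiv:1901.08027.

\bibitem{Ga} A. Gathmann, Tropical algebraic geometry, arXiv:math/0601322.

\bibitem{Go} W. Goldman, Invariant functions on Lie groups and Hamiltonian flows
of surface group representations, \emph{Invent. Math.} 85 (1986).

\bibitem{GS} L. G\"ottsche, F. Schroeter, Refined broccoli invariants,
\emph{J. Algebraic Geom.} 28 (2019).

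\bibitem{IKS} I. Itenberg, V. Kharlamov, E. Shustin, Welschinger invariant and
enumeration of real rational curves, \emph{Int. Math. Res. Not.} 2003, no. 49.

\bibitem{IS} I. Itenberg, E. Shustin, Real enumerative invariants relative to
the toric boundary and their refinement, arXiv:2401.06718.

\bibitem{Iv} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Ka} L. Kauffman, State models and the Jones polynomial,
\emph{Topology} 26 (1987).

\bibitem{Mi} G. Mikhalkin, Quantum indices and refined enumeration of real plane
curves, \emph{Acta Math.} 219 (2017).

\bibitem{Pr} J. Przytycki, Fundamentals of Kauffman bracket skein modules,
\emph{Kobe J. Math.} 16 (1999).

\bibitem{Ro} V. Rokhlin, Complex orientations of real algebraic curves,
\emph{Funct. Anal. Appl.} 8 (1974).

\bibitem{Sh} E. Shustin, On higher genus Welschinger invariants of del Pezzo
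surfaces, \emph{Int. Math. Res. Not.} 2015, no. 16.

\bibitem{SS1} E. Shustin, U. Sinichkin, Refined tropical invariants and
characteristic numbers, arXiv:2408.08420.

\bibitem{SS2} E. Shustin, U. Sinichkin, Refined enumerative invariants and mixed
Welschinger invariants, arXiv:2603.11209.

\bibitem{Te} B. Teissier, R\'esolution simultan\'ee I, in \emph{S\'eminaire sur
les singularit\'es des surfaces}, Lecture Notes in Math. 777, Springer, 1980.

\bibitem{Tu} V. Turaev, Skein quantization of Poisson algebras of loops on
surfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 24 (1991).

\bibitem{We} J.-Y. Welschinger, Invariants of real symplectic 4-manifolds and
lower bounds in real enumerative geometry, \emph{Invent. Math.} 162 (2005).

\end{thebibliography}
\end{document}
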